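\documentclass[a4paper,twoside]{amsart}
\usepackage{amsmath,amssymb,mathtools,a4wide}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{\sc Theorem}[subsection]
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}

\newcommand{\pred}[1]{{^\star #1}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cop}{\mathrm{cop}}
\newcommand{\HB}{\mathrm{H}(B)}
\newcommand{\Mf}{\mathfrak{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GK}{GKdim}
\allowdisplaybreaks

\begin{document}

\title[Coseparability and uniqueness of integrals]{Coseparability and Uniqueness of Integrals for Bialgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
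Ardizzoni, Menini and Saracco attached to a bialgebra $B$ a space of integrals, consisting of functionals on a coalgebra $B\oslash B$. They proved a dual Maschke-type theorem when the canonical map $i_B\colon B\to B\oslash B$ is injective, and a uniqueness theorem when $B$ is left Artinian. We extend both results.
An arbitrary bialgebra is coseparable as a module coalgebra if and only if it has a total integral and $i_B$ is a monomorphism of coalgebras. In this statement, monomorphism cannot be replaced by injection.
For every Noetherian bialgebra, and for every left Noetherian bialgebra of finite Gelfand--Kirillov dimension, the integrals are exactly those of the Hopf envelope. Hence they are unique up to scalars, and a total one exists if and only if the Hopf envelope is cosemisimple.
In contrast, every positive integer is the dimension of the space of integrals of a right Noetherian bialgebra of linear growth.
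We also answer a question of the three authors by exhibiting an integral in the augmented algebra $(B\oslash B)^*$ which is not an integral for $B$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two theorems underlie the theory of integrals on a Hopf algebra $H$. The first says that the space $\int_lH^*$ of left integrals has dimension at most one. It is due to Larson and Sweedler \cite{LS} in finite dimension, where the dimension is exactly one, and to Sullivan \cite{Sullivan} in general. The second is the dual Maschke theorem \cite{Larson,Sweedler}: there is an integral taking the value $1$ at the unit if and only if $H$ is cosemisimple.

Ardizzoni, Menini and Saracco \cite{AMS} recently proposed a notion of integral which makes sense without an antipode. For a bialgebra $B$, their integrals form a subspace $\int_l\pred{B}$ of the dual of the coalgebra $B\oslash B$ studied in \cite{AMSenv}. They proved in \cite[Theorem 3.1.3]{AMS} that, \emph{if the canonical map $i_B\colon B\to B\oslash B$ is injective}, then $B$ has a total integral exactly when it is coseparable as a coalgebra in right $B$-modules. They also identified $\int_l\pred{B}$ with the space of integrals on the Hopf envelope $\HB$ when $B$ is left Artinian, or commutative, or cocommutative with $i_B$ surjective. For the quantum plane they obtained the same identification by a direct computation.

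In this paper we first find the exact form of their Maschke-type theorem. Theorem \ref{thm:maschke} has no hypothesis on $B$: coseparability is equivalent to the existence of a total integral together with $i_B$ being a \emph{monomorphism in the category of coalgebras}. This covers more bialgebras than \cite[Theorem 3.1.3]{AMS}, since there is a coseparable bialgebra whose canonical map is not injective.

Our main result, Theorem \ref{thm:main}, passes from Artinian to Noetherian bialgebras. If $B$ is Noetherian, or left Noetherian of finite Gelfand--Kirillov dimension, then
\[\textstyle\int_l\pred{B}=\int_l(B\oslash B)^*\cong\int_l\HB^*.\]
Nothing is assumed on $i_B$. Both classical theorems then carry over: integrals are unique up to scalars, and a total integral exists if and only if $\HB$ is cosemisimple. Moreover, $B\oslash B$ is the Hopf envelope whenever there is a non-zero integral or the Gelfand--Kirillov dimension is finite. Within finite Gelfand--Kirillov dimension, the result settles which one-sided chain condition is needed. The left one suffices, while both theorems fail for right Noetherian bialgebras of dimension one. In infinite Gelfand--Kirillov dimension we still need a weak right-hand hypothesis, condition (R) of Definition \ref{def:R}, which we have not been able to remove.

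The proof realises $\HB$ as a ring of fractions of a quotient of $B$. Localisation at group-like elements is known to produce the Hopf envelope for commutative bialgebras \cite{Takeuchi} and for certain FRT bialgebras \cite{Farinati}. Here we invert matrices instead. Two ideas come from work on the antipode of Noetherian Hopf algebras. Proposition \ref{prop:ann}(2) adapts Skryabin's proof of its injectivity \cite{Skryabin}. The observation that common denominators form a non-zero one-sided coideal is the mechanism behind the proof of its bijectivity by Sciandra \cite{Sciandra} and the braided extension \cite{CDX}. For a bialgebra, the additional difficulty is that the matrices to be inverted may be zero divisors.

In \S\ref{sec:general} we study the kernel of $i_B$ and construct the Hopf envelope. The theorems on integrals are proved in \S\ref{sec:cases}. We close in \S\ref{sec:examples} with the examples mentioned above and with a bialgebra for which $\int_l\pred{B}\neq\int_l(B\oslash B)^*$, as asked for at the end of \cite[\S4.5]{AMS}.

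\section{The canonical map and the Hopf envelope}\label{sec:general}

We work over an arbitrary field $\Bbbk$. We write $\Mf(X,Y)$ for the space of linear maps and $\Mf_B$ for the monoidal category of right modules over a bialgebra $B$. Summation is understood in the notation $\Delta(b)=b_1\otimes b_2$. Noetherian means left and right Noetherian.

\subsection{Integrals in the pre-dual}\label{ssec:recall}

The space $B\oslash B$ is the quotient of $B\otimes B$ by the relations $xb_1\oslash yb_2=\eps(b)\,x\oslash y$. It is a left $B\otimes B$-module and a coalgebra, with
\[(a\otimes b)(x\oslash y)=ax\oslash by,\qquad \Delta(x\oslash y)=(x_1\oslash y_2)\otimes(x_2\oslash y_1),\qquad\eps(x\oslash y)=\eps(x)\eps(y).\]
The map $i_B(x)=x\oslash1$ is a coalgebra map. A bialgebra map $\phi$ from $B$ to a Hopf algebra $H$ gives a coalgebra map $\widehat\phi\colon B\oslash B\to H$, $x\oslash y\mapsto\phi(x)S\phi(y)$, with $\widehat\phi\circ i_B=\phi$. The universal such $\phi$ is the \emph{Hopf envelope} $\eta_B\colon B\to\HB$. See \cite{AMSenv} for all this.

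Following \cite[Definition 2.3.12]{AMS}, $\int_l\pred{B}$ is the space of those $f\in(B\oslash B)^*$ such that
\begin{equation}\label{eq:int}
x_1f(x_2\oslash y)\oslash1=f(x\oslash y_1)y_2\oslash1\qquad\text{for all }x,y\in B,
\end{equation}
and an integral $f$ is \emph{total} if $f(1\oslash1)=1$. We call a bilinear form $\beta$ on a coalgebra \emph{balanced} if $x_1\beta(x_2,y)=\beta(x,y_1)y_2$ for all $x,y$, and we regard elements of $(B\oslash B)^*$ as bilinear forms on $B$. Finally, $\int_l(B\oslash B)^*$ is the space of those $f$ with $c_1f(c_2)=f(c)\,1\oslash1$ for all $c\in B\oslash B$.

\begin{proposition}[{\cite[Remark 2.3.13, Proposition 3.1.2, Lemma 3.3.1]{AMS}}]\label{prop:AMS}
Let $B$ be a bialgebra.
\begin{enumerate}
\item $\int_l\pred{B}\subseteq\int_l(B\oslash B)^*$.
\item $B$ is coseparable as a coalgebra in $\Mf_B$ if and only if it has a balanced total integral.
\item If $\widehat{\eta_B}$ is bijective, then $\int_l\pred{B}=\int_l(B\oslash B)^*=\{\tau\circ\widehat{\eta_B}\mid\tau\in\int_l\HB^*\}$.
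\end{enumerate}
\end{proposition}

Besides uniqueness and the dual Maschke theorem, we need the following facts about a Hopf algebra $H$, due to Sweedler, Radford and Lin; see \cite[Chapter 5]{DNC}. If $H^*$ has a non-zero rational left ideal, then $\int_lH^*\neq0$. If $\int_lH^*\neq0$, then the antipode is bijective and the trivial right comodule is a quotient of a finite-dimensional projective comodule.

\subsection{Multiplicative matrices}\label{ssec:mult}

A matrix $u\in M_n(B)$ is \emph{multiplicative} if $\Delta(u_{ij})=\sum_ku_{ik}\otimes u_{kj}$ and $\eps(u_{ij})=\delta_{ij}$. These are the coefficient matrices of finite-dimensional comodules, and their transposes $u^T$ are the multiplicative matrices of $B^\cop$. Every finite-dimensional subspace of $B$ lies in the span of the entries of such a matrix. We denote by $e_i$ the standard basis of $\Bbbk^n$, written as rows or columns according to the context.

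A subspace $V$ is a left coideal if $\Delta(V)\subseteq B\otimes V$, and a right coideal if $\Delta(V)\subseteq V\otimes B$. A non-zero one-sided coideal contains a non-zero finite-dimensional one, and it contains an element of counit $1$. In particular, a product of non-zero left coideals is a non-zero left coideal. A non-zero finite-dimensional left (right) coideal is spanned by the entries of a column $u\xi$ (respectively $u^T\xi$), with $u$ multiplicative and $0\neq\xi\in\Bbbk^n$.

\begin{definition}
A right $B$-module $M$ is \emph{torsion-free} if right multiplication by $u$ and by $u^T$ is injective on the rows $M^n$, for every multiplicative $u\in M_n(B)$. We say that $B$ is \emph{right cancellative} if $B_B$ is torsion-free, and \emph{left cancellative} if $B^\op$ is right cancellative.
\end{definition}

The above description of one-sided coideals shows that, in a torsion-free module,
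\begin{equation}\label{eq:tf}
mV\neq0\quad\text{for every $m\neq0$ and every non-zero one-sided coideal $V$.}
\end{equation}

\begin{lemma}\label{lem:descent}
Let $\pi\colon B\to A$ be a surjective bialgebra map and let $M$ be an $A$-bimodule which is Noetherian on the left. If $M$ is torsion-free as a right $B$-module, then it is torsion-free as a right $A$-module.
\end{lemma}

\begin{proof}
A finite-dimensional $A$-comodule embeds in a finite direct sum of copies of $\pi(D)$, for some finite-dimensional subcoalgebra $D\subseteq B$. Hence every multiplicative matrix over $A$ is a diagonal block of a block triangular matrix $\pi(u)$, with $u$ multiplicative over $B$. The same holds for transposes.

So it suffices to show that an injective endomorphism of a Noetherian module $X\oplus Y$ which preserves $X$ induces an injective endomorphism of the quotient $Y$. If $K$ is the kernel of the latter, then $X\oplus K$ embeds in $X$. Thus $K=0$, because $X$ has finite uniform dimension.
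\end{proof}

\subsection{The kernel of \texorpdfstring{$i_B$}{iB}}\label{ssec:kernel}

The next lemma is a form of a result of Orzech and Djokovi\'c, see \cite{Djokovic}.

\begin{lemma}\label{lem:orzech}
Let $X\subseteq Y$ be modules over a ring, with $X$ Noetherian. Every module map $\Phi\colon X\to Y$ with $X\subseteq\Phi(X)$ is injective.
\end{lemma}

\begin{proof}
Set $K_0=0$ and $K_{j+1}=\Phi^{-1}(K_j)$. This is an ascending chain in $X$, and $\Phi(K_{j+1})=K_j$. Applying $\Phi$ repeatedly to an equality $K_{j+1}=K_j$ gives $K_1=0$.
\end{proof}

\begin{proposition}\label{prop:ann}
Let $B$ be left Noetherian. Let $Y$ be a left $B\otimes B$-module and let $e\in Y$ satisfy $\Delta(b)e=\eps(b)e$ for all $b\in B$. Write $L(b)$ and $R(b)$ for the actions of $b\otimes1$ and $1\otimes b$, and set
\[I_L=\{b\mid L(b)e=0\},\qquad I_R=\{b\mid R(b)e=0\}.\]
\begin{enumerate}
\item For a row $x\in B^n$ and a multiplicative $u$, we have $xu\in I_L^n$ if and only if $x\in I_L^n$, and $xu^T\in I_R^n$ if and only if $x\in I_R^n$.
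\item A coideal of $B$ is contained in $I_L$ if and only if it is contained in $I_R$.
\end{enumerate}
\end{proposition}

\begin{proof}
Passing to $B^\cop$ interchanges the roles of $L$ and $R$, so we prove one half of each statement.

(1) Let $X=L(B)e$, a Noetherian module for the action $L$. Define a module map $\Phi\colon X^n\to Y^n$ by $\Phi(y)_j=\sum_kR(u_{kj})y_k$. Then
\[\Phi\big(L(xu)e\big)_j=\sum_{i,k}L(x_i)L(u_{ik})R(u_{kj})e=L(x_j)e.\]
Hence $X^n\subseteq\Phi(X^n)$ and $\Phi$ is injective by Lemma \ref{lem:orzech}. The displayed formula now gives the claim.

(2) Let $K\subseteq I_L$ be a coideal and let $D$ be a finite-dimensional subcoalgebra, so that $K\cap D$ is a coideal of $D$. This time let $X=R(B)e$, and consider
\[\Phi\colon\Mf(D,X)\to\Mf(D,Y),\qquad\Phi(\alpha)(d)=L(d_1)\alpha(d_2),\]
which is linear for the action $R$. Any $\beta\in\Mf(D,X)$ has the form $\beta(d)=R(\gamma(d))e$ with $\gamma\in\Mf(D,B)$, and then $\beta=\Phi(\alpha)$ for $\alpha(d)=R(\gamma(d_2)d_1)e$.

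Since $L(K)X=0$, if $\alpha$ vanishes on $K\cap D$ then so does $\Phi(\alpha)$. Thus $\Phi$ induces a map $\Mf(K\cap D,X)\to\Mf(K\cap D,Y)$ whose image contains its domain. This map is injective by Lemma \ref{lem:orzech}. For $\alpha(d)=R(d)e$, the map $\Phi(\alpha)=\eps(-)e$ vanishes on $K\cap D$, hence so does $\alpha$. As $D$ is arbitrary, $K\subseteq I_R$.
\end{proof}

\begin{corollary}\label{cor:bar}
If $B$ is left Noetherian, then $\ker(i_B)=\{b\mid1\oslash b=0\}$ and this is a bi-ideal. The quotient $\overline B=B/\ker(i_B)$ is right cancellative and $i_{\overline B}$ is injective. Moreover,
\[\textstyle\overline B\oslash\overline B=B\oslash B,\qquad\int_l\pred{\overline B}=\int_l\pred{B},\qquad\mathrm{H}(\overline B)=\HB.\]
\end{corollary}

\begin{proof}
Take $Y=B\oslash B$ and $e=1\oslash1$ in Proposition \ref{prop:ann}. The left ideals $I_L$ and $I_R$ are kernels of coalgebra maps out of $B$ and $B^\cop$, so they are coideals and coincide by (2). By (1), $I_L$ is a right ideal too.

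Since $x\oslash y=R(y)L(x)e=L(x)R(y)e$ vanishes when $x$ or $y$ is in $I_L$, we get $\overline B\oslash\overline B=B\oslash B$. Therefore $i_{\overline B}$ is injective and condition \eqref{eq:int} is unchanged. Part (1), applied to $\overline B$, shows that it is right cancellative. Finally, every bialgebra map $\phi$ to a Hopf algebra kills $\ker(i_B)$, because $\phi=\widehat\phi\circ i_B$.
\end{proof}

\subsection{Common denominators}\label{ssec:ore}

A ring $A$ satisfies the \emph{left strong rank condition} if there is no embedding of left modules $A^{m+1}\to A^m$, for any $m$. The right-hand condition is defined symmetrically. Left Noetherian rings satisfy the left one.

\begin{lemma}\label{lem:ore}
Let $B$ be a right cancellative bialgebra satisfying the left strong rank condition, and let $F\subseteq B$ be a finite-dimensional subspace.
\begin{enumerate}
\item For every multiplicative $u\in M_n(B)$ there is a non-zero finite-dimensional left coideal $V$ such that $VFe_i\subseteq B^nu$ for all $i$.
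\item For every non-zero left coideal $V'$ there is a non-zero finite-dimensional left coideal $V$ such that $VF\subseteq BV'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that $F$ is spanned by the entries of a multiplicative matrix $v$. Let $\mathfrak l=\{b\mid bFe_i\subseteq B^nu\text{ for all }i\}$, and list the rows $v_{pq}e_i$ as $\zeta_1,\dots,\zeta_m$. The map of left modules
\[B\oplus(B^n)^m\to(B^n)^m,\qquad(b,y_1,\dots,y_m)\mapsto(b\zeta_s-y_su)_s,\]
has a non-zero element in its kernel. Its first entry $b$ is non-zero by right cancellation, so $\mathfrak l\neq0$.

Let $\rho\colon B^n\to B^n/B^nu$ be the projection. Applying $\Delta$ entrywise maps $B^nu$ into $B\otimes B^nu$. Thus, for $b\in\mathfrak l$,
\[\sum_kb_1v_{pk}\otimes\rho(b_2v_{kq}e_i)=0\qquad\text{for all }p,q,i.\]
Cancelling $v^T$ in the first factor gives $b_1\otimes\rho(b_2v_{kq}e_i)=0$ for all $k,q,i$. So $\mathfrak l$ is a left coideal, and we take $V$ inside it.

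(2) We may assume that $V'$ is spanned by the entries of $u\xi$. Take $V$ as in (1) and multiply $VFe_i\subseteq B^nu$ by $\xi$ on the right, for an index $i$ with $\xi_i\neq0$.
\end{proof}

We now remove the obstruction to left cancellation. Let $T(B)$ be the set of $x\in B$ such that $Vx=0$ for some non-zero left coideal $V$.

\begin{lemma}\label{lem:T}
Let $B$ be left Noetherian and right cancellative, and set $T=T(B)$.
\begin{enumerate}
\item $T$ is an ideal, and each finite-dimensional subspace of $T$ is annihilated on the left by a single non-zero finite-dimensional left coideal.
\item If $u$ is multiplicative and $x\in B^n$ is a column with $ux\in T^n$, then $x\in T^n$.
\item $T$ is a nilpotent bi-ideal and $B/T$ is right cancellative.
\item Every bialgebra map from $B$ to a Hopf algebra kills both $T(B)$ and $T(B^\cop)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof $V,V',V''$ denote non-zero finite-dimensional left coideals, unless stated otherwise. They are supplied by Lemma \ref{lem:ore}.

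(1) Suppose $Vx=0=V'x'$. If $V''V\subseteq BV'$, then $V''V$ kills both $x$ and $x'$. If $b\in B$ and $V''b\subseteq BV$, then $V''bx=0$. Clearly $Vxb=0$.

(2) Let $V'ux=0$. Choose $V$ with $Ve_i\subseteq B^nu$ for all $i$. For each $i$ and each $b$ in a basis of $V$, write $be_i=yu$. Let $F$ be spanned by the entries of these finitely many rows $y$, and choose $V''$ with $V''F\subseteq BV'$. Then $V''bx_i=V''yux=0$, so $V''Vx_i=0$.

(3) Let $Vx=0$, where $V$ is spanned by the entries $v_i$ of $u\xi$. Then $\eps(x)=0$ and $\sum_ju_{ij}x_1\otimes v_jx_2=0$ for all $i$. By (2), we may cancel $u$ after reducing the first factor modulo $T$. This gives $\Delta(x)\in T\otimes B+B\otimes T$.

Next, $B^nu\cong B^n$ is essential in $B^n$, since $B^n$ has finite uniform dimension. If $\xi_i\neq0$, then $\{b\mid be_i\in B^nu\}$ is therefore an essential left ideal, and it is contained in $BV$. So $T$ lies in the left singular ideal of $B$, which is nilpotent because $B$ is left Noetherian \cite[Theorem 7.15]{Lam}.

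If $y$ is a row with $yu\in T^n$ or $yu^T\in T^n$, then (1) and right cancellation give $y\in T^n$. Hence $B/T$ is right cancellative by Lemma \ref{lem:descent}.

(4) Let $\phi\colon B\to H$ be such a map. If $Vx=0$ and $v\in V$ has counit $1$, then $\phi(x)=S\phi(v_1)\phi(v_2x)=0$. If $V$ is instead a right coideal, we get $S\phi(x)=S\phi(v_1x)\phi(v_2)=0$. Thus $S\phi$ kills the coideal $T(B^\cop)$. Now apply Proposition \ref{prop:ann}(2) to $Y=H$ and $e=1$, with $(a\otimes b)h=\phi(a)\,h\,S\phi(b)$.
\end{proof}

\begin{proposition}\label{prop:N}
Let $B$ be left Noetherian and right cancellative. There is a nilpotent bi-ideal $N$, killed by every bialgebra map to a Hopf algebra, such that $B/N$ is left and right cancellative. If $N\neq0$, then $N$ contains a non-zero bi-ideal $T$ which is equal to $T(B)$ or to $T(B^\cop)$.
\end{proposition}

\begin{proof}
If one of $T(B)$ and $T(B^\cop)$ is non-zero, factor it out and repeat. Lemma \ref{lem:T} applies at each stage, and the process stops by the ascending chain condition. In the last quotient both ideals vanish, so it is left cancellative by Lemma \ref{lem:T}(2), applied to it and to its co-opposite.
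\end{proof}

\subsection{The Hopf envelope as a ring of fractions}\label{ssec:envelope}

\begin{proposition}\label{prop:loc}
Let $A$ be a left Noetherian bialgebra which is left and right cancellative and satisfies the right strong rank condition. Then $i_A$ is injective and the coalgebra $A\oslash A$ has a Hopf algebra structure for which $i_A$ is the Hopf envelope of $A$ and $x\oslash y=i_A(x)S(i_A(y))$.
\end{proposition}

\begin{proof}
In this proof $V,V',V''$ denote non-zero finite-dimensional \emph{right} coideals of $A$. Lemma \ref{lem:ore} applies to $A^{\op,\cop}$. Given $F$, $u$ and $V'$, it provides $V$ such that $e_iFV\subseteq uA^n$ for all $i$, and also $V$ such that $FV\subseteq V'A$. Together with \eqref{eq:tf}, the latter shows that all right ideals $V'A$ are dense.

Let $Q$ be the maximal right ring of quotients of $A$. Recall from \cite[\S13]{Lam} that $A_A$ is essential in $Q$, that no non-zero element of $Q$ annihilates a dense right ideal of $A$, and that every module map from a dense right ideal to $A$ is left multiplication by an element of $Q$.

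\emph{Step 1: inverting multiplicative matrices.} Given $u$, choose $V$ with $e_iV\subseteq uA^n$ for all $i$. For $b\in VA$ there is a unique $y(b)\in M_n(A)$ with $uy(b)=b1_n$, and it depends right $A$-linearly on $b$. So $y(b)=qb$ for some $q\in M_n(Q)$, and $uq=1_n$. Left multiplication by $u$ is injective on $Q^n$ by essentiality, hence $q=u^{-1}$.

For a finite-dimensional subcoalgebra $D\subseteq A$, left convolution by the inclusion acts on $\Mf(D,Q)$ as a multiplicative matrix, so it is bijective. Thus the inclusion $A\to Q$ has a convolution inverse $S$. It is an algebra anti-homomorphism, as is the convolution inverse of any algebra map defined on a bialgebra. We have $S(u)=u^{-1}$ and $S(u)V\subseteq M_n(A)$.

\emph{Step 2: the algebra.} Let $H$ be the set of $h\in Q$ with $hV\subseteq A$ for some $V$. Suppose $hV\subseteq A$ and $h'V'\subseteq A$. If $V'V''\subseteq VA$, then $(h+h')V'V''\subseteq A$. If $h'V'V''\subseteq VA$, then $hh'V'V''\subseteq A$. So $H$ is a subalgebra containing $A$ and $S(A)$. For $b\in V$ of counit $1$ we have $h=(hb_1)S(b_2)$. Therefore
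\[\kappa\colon A\oslash A\to H,\qquad x\oslash y\mapsto xS(y),\]
is well defined and surjective.

To see that $\kappa$ is injective, write a given element as $c=\sum_{i,j}x_{ij}\oslash u_{ij}$ with $u$ multiplicative. Take $V$ as in Step 1 and $b\in V$ of counit $1$, and put $y=S(u)b\in M_n(A)$, so that $\eps(y)=1_n$. Applying $\Delta$ to $uy=b1_n$ and inverting $u$ in the first factor yields
\[S(u_{ij})b_1\otimes b_2=\sum_k(y_{kj})_1\otimes u_{ik}(y_{kj})_2\qquad\text{in }A\otimes A.\]
Consequently $\kappa(c)b_1\oslash b_2=\sum_{i,j,k}\eps(y_{kj})\,x_{ij}\oslash u_{ik}=c$. So $\kappa$ is bijective. It follows that $i_A$ is injective, and then $S$ is injective by Corollary \ref{cor:bar}.

\emph{Step 3: the bialgebra.} Transport the coalgebra structure to $H$ along $\kappa$. Let $\psi$ be a unital linear map from $H$ to an algebra such that $\psi(ah)=\psi(a)\psi(h)$ for $a\in A$ and $h\in H$, and such that $\psi(u)$ is invertible for every multiplicative $u$ over $A$. From $\psi(u)\psi(S(u)h)=\psi(h)1_n$ we get
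\[\psi(S(u)h)=\psi(u)^{-1}\psi(h)=\psi(S(u))\psi(h).\]
Since $H=AS(A)$, the map $\psi$ is multiplicative. This applies to $\Delta$ and $\eps$, so $H$ is a bialgebra. It also applies to $\widehat\phi\circ\kappa^{-1}$ for every bialgebra map $\phi$ from $A$ to a Hopf algebra. So $\phi$ extends to a bialgebra map on $H$, necessarily unique. It remains to find an antipode.

\emph{Step 4: the multiplicative matrix $w=S(u)^T$ is invertible over $H$.} Suppose that $wz=0$ for a column $z\in H^n$. The entries of $z$ lie in $\sum_{l,i}v_{li}S(F)$ for some multiplicative $v\in M_m(A)$ and some finite-dimensional $F\subseteq A$. By Lemma \ref{lem:ore} for $A^\cop$, there is $V$ with $VFe_i\subseteq A^mv^T$ for all $i$. Thus, for $b\in V$, $y\in F$ and each $i$, there are $a_p\in A$ with $by\,\delta_{ij}=\sum_pa_pv_{jp}$ for all $j$. Apply $S$, multiply by $v_{lj}$ on the left and sum over $j$ to find $v_{li}S(y)S(b)=S(a_l)$.

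Hence $zS(b)=S(x)$ for some $x\in A^n$, and
\[0=\sum_kS(u_{kj})S(x_k)=S\Big(\sum_kx_ku_{kj}\Big)\qquad\text{for all }j.\]
Injectivity of $S$ and right cancellation give $x=0$. So $zS(V)=0$, and $z=zS(b_1)b_2=0$ for $b\in V$ of counit $1$.

For surjectivity, consider the right ideal $\mathfrak a=\{h\in H\mid e_ih\in wH^n\text{ for all }i\}$. It is a right coideal, because $\Delta(wH^n)\subseteq wH^n\otimes H$. By Lemma \ref{lem:ore} for $A$, there are $0\neq b\in A$ and $y\in M_n(A)$ with $b1_n=yu$. Then $S(b)1_n=wS(y)^T$, so $\mathfrak a\neq0$. By essentiality, $\mathfrak a\cap A$ is a non-zero right coideal of $A$. For an element $a$ of counit $1$ in it, $1=a_1S(a_2)\in\mathfrak a$. Thus $w$ acts bijectively on $H^n$.

\emph{Step 5: the antipode.} By Step 4, arguing as in Step 1, the algebra map $S\colon A^{\op,\cop}\to H$ has a convolution inverse $S'$. Then $S'$ is an algebra map $A\to H$, and $S(a_2)S'(a_1)=\eps(a)1=S'(a_2)S(a_1)$. These identities show that $x\oslash y\mapsto S'(y)S(x)$ is well defined, and that
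\[x_1S(y_2)\,S'(y_1)S(x_2)=\eps(x)\eps(y)1=S'(y_2)S(x_1)\,x_2S(y_1).\]
So this map is an antipode for $H$, and it extends $S$.
\end{proof}

\section{Maschke-type and uniqueness theorems}\label{sec:cases}

\subsection{Integrals and coseparability}\label{ssec:cosep}

Monomorphisms of coalgebras need not be injective. By \cite{Agore}, a coalgebra map $\varphi\colon C\to D$ is a monomorphism if and only if
\begin{equation}\label{eq:mono}
\sum a\,\eps(b)=\sum\eps(a)\,b\qquad\text{for all }\sum a\otimes b\in C\,\square_D\,C.
\end{equation}
Here $C\,\square_D\,C$ consists of the tensors with $\sum a_1\otimes\varphi(a_2)\otimes b=\sum a\otimes\varphi(b_1)\otimes b_2$.

\begin{theorem}[Dual Maschke-type theorem]\label{thm:maschke}
The following are equivalent for any bialgebra $B$.
\begin{enumerate}
\item $B$ is coseparable as a coalgebra in $\Mf_B$.
\item There is a total integral in $\pred{B}$ and $i_B$ is a monomorphism of coalgebras.
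\end{enumerate}
\end{theorem}

\begin{proof}
Assume (2) and let $f$ be a total integral. By \eqref{eq:int}, the tensor $x_1f(x_2\oslash y_1)\otimes y_2$ belongs to $B\,\square_{B\oslash B}\,B$ for all $x,y\in B$. For this tensor, \eqref{eq:mono} reads $x_1f(x_2\oslash y)=f(x\oslash y_1)y_2$. So $f$ is balanced, and (1) follows from Proposition \ref{prop:AMS}(2).

Conversely, let $f$ be a balanced total integral and suppose that
\[\sum a_1\otimes(a_2\oslash1)\otimes b=\sum a\otimes(b_1\oslash1)\otimes b_2.\]
Let the third factor act on the second through $c\otimes b\mapsto(1\otimes b)c$, and apply $f$. This gives
\[\sum a_1f(a_2\oslash b)=\sum a\,f(b_1\oslash b_2)=\sum a\,\eps(b).\]
Doing the same after applying $\eps\otimes\mathrm{Id}\otimes\Delta$ gives
\[\sum f(a\oslash b_1)b_2=\sum\eps(a)f(b_1\oslash b_2)b_3=\sum\eps(a)\,b.\]
The left-hand sides agree because $f$ is balanced, so \eqref{eq:mono} holds.
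\end{proof}

For left Noetherian bialgebras, the existence of a total integral can be characterised on its own.

\begin{corollary}\label{cor:maschke}
A left Noetherian bialgebra $B$ has a total integral if and only if $\overline B=B/\ker(i_B)$ is coseparable as a coalgebra in $\Mf_{\overline B}$.
\end{corollary}

\begin{proof}
Combine Corollary \ref{cor:bar} with Theorem \ref{thm:maschke} for $\overline B$.
\end{proof}

\subsection{The Noetherian case}\label{ssec:noeth}

\begin{definition}\label{def:R}
A bialgebra satisfies \emph{condition} (R) if all its quotient bialgebras satisfy the right strong rank condition.
\end{definition}

\begin{remark}\label{rem:R}
Condition (R) holds if $B$ is right Noetherian, or has finite Gelfand--Kirillov dimension, or is left Artinian. The first case is clear. For the others, suppose that a matrix over a quotient $A$ defines an injection of columns $A^{m+1}\to A^m$. If $W$ is spanned by $1$ and its entries, then $(m+1)\dim W^j\leq m\dim W^{j+1}$ for all $j$, so $A$ has infinite Gelfand--Kirillov dimension. If $A$ is left Artinian, a minimal left ideal $X$ is finite-dimensional over the division ring $\mathrm{End}_A(X)$, and the matrix cannot inject $X^{m+1}$ into $X^m$.
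\end{remark}

For the next two lemmas, let $B$ be left Noetherian and right cancellative, and assume (R). Let $N$ be as in Proposition \ref{prop:N} and let $\pi\colon B\to A=B/N$ be the projection. By Propositions \ref{prop:N} and \ref{prop:loc}, the Hopf envelope of $B$ is
\[H=A\oslash A=AS(A)\supseteq A,\]
and $\widehat{\eta_B}$ is the natural surjection $B\oslash B\to A\oslash A$. Since $N$ is a bi-ideal, each power of $N$ is a left $A$-comodule under $(\pi\otimes\mathrm{Id})\Delta$ and a right $A$-comodule under $(\mathrm{Id}\otimes\pi)\Delta$. We set $N^0=B$.

\begin{lemma}\label{lem:exists}
If $\int_l(B\oslash B)^*\neq0$, then $\int_lH^*\neq0$.
\end{lemma}

\begin{proof}
Let $0\neq f\in\int_l(B\oslash B)^*$. As $N$ is nilpotent, we can choose $j,k\geq0$ with $f(N^j\oslash N^k)\neq0$ and $j+k$ maximal. For $x\in N^j$ and $y\in N^k$, the form $(a,b)\mapsto f(xa\oslash yb)$ vanishes when $a$ or $b$ is in $N$. So it descends to a functional $\tau_{x,y}$ on $A\oslash A=H$.

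Choose finite-dimensional subcomodules of $N^j$ and $N^k$, for the left and the right coaction respectively, on which $f(-\oslash-)$ does not vanish. Let $(x_p)$ and $(y_s)$ be bases of them, with coactions $x_p\mapsto\sum_qu_{pq}\otimes x_q$ and $y_s\mapsto\sum_ty_t\otimes v_{ts}$. Let $\tau$ be the non-zero matrix of functionals $\tau_{ps}=\tau_{x_p,y_s}$. Applying $\widehat{\eta_B}$ to $c_1f(c_2)=f(c)\,1\oslash1$ for $c=x_pa\oslash y_sb$, we obtain
\[u\,h_1\tau(h_2)\,S(v)=\tau(h),\qquad\text{that is,}\qquad h_1\tau(h_2)=S(u)\,\tau(h)\,v\qquad\text{for all }h\in H.\]
Thus $g*\tau_{ps}=\sum_{q,t}g\big(S(u_{pq})v_{ts}\big)\tau_{qt}$ for every $g\in H^*$. So the $\tau_{ps}$ span a non-zero rational left ideal of $H^*$.
\end{proof}

\begin{lemma}\label{lem:Nzero}
If $\int_lH^*\neq0$, or if $\GK(B)<\infty$, then $N=0$.
\end{lemma}

\begin{proof}
Suppose $N\neq0$ and take $T$ as in Proposition \ref{prop:N}. Let $M=N^jTN^k\neq0$ with $j+k$ maximal. Then $NM=0=MN$, so $M$ is an $A$-bimodule, Noetherian on the left. By Lemma \ref{lem:descent}, it is torsion-free as a right $A$-module. It is also a right $A$-comodule under $(\mathrm{Id}\otimes\pi)\Delta$, and both actions are colinear.

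Write $M=AU$ with $U\neq0$ a finite-dimensional subcomodule. Since $U\subseteq T$, Lemma \ref{lem:T}(1) provides a non-zero finite-dimensional one-sided coideal $V\subseteq A$ with $VU=0$. Set $\mathfrak l=AV$, so that $\mathfrak lU=0$.

\emph{Assume that $\int_lH^*\neq0$.} Then the antipode of $H$ is bijective, so multiplicative matrices over $H$ and their transposes are invertible. We claim that
\begin{equation}\label{eq:claim}
\text{for every finite-dimensional $F\subseteq H$ there is a non-zero subcoalgebra $D\subseteq A$ with $DF\subseteq\mathfrak l$.}
\end{equation}
For $v\in V$ of counit $1$ we have $S(v_1)v_2=1=S^{-1}(v_2)v_1$, and hence $1\in HV$. After enlarging $F$, it therefore suffices to achieve $DF\subseteq A$. We may also assume that $F$ is spanned by the entries of a multiplicative matrix $w$ over $H$.

Let $D=\{b\in A\mid bF\subseteq A\}$. There are a finite-dimensional $F'\subseteq A$ and a multiplicative $u$ over $A$ with $F\subseteq\sum_{i,j}F'S(u_{ij})$. If $bF'e_i\subseteq A^nu$ for all $i$, then $b\in D$, so $D\neq0$ by Lemma \ref{lem:ore}. For $b\in D$ we have $\sum_kb_1w_{ik}\otimes b_2w_{kj}\in A\otimes A$. Reduce one factor modulo $A$ and cancel $w$ or $w^T$ in the other. This gives $\Delta(b)\in(D\otimes A)\cap(A\otimes D)$ and proves \eqref{eq:claim}.

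Let $P\to\Bbbk$ be a surjection from a finite-dimensional projective right $H$-comodule, and write $C_X$ for the coefficient space of a comodule $X$. By \eqref{eq:claim}, there is a non-zero finite-dimensional subcoalgebra $D\subseteq A$ with $D\,C_P\,S^{-1}(C_U)\subseteq\mathfrak l$. The comodule $Z=U\otimes D\otimes P$ is projective, because $U\otimes D$ has duals on both sides. So the composite
\[Z\to U\otimes D\to M,\]
whose image is $UD$, lifts through the multiplication $A\otimes U\to M$ to a colinear map $\lambda\colon Z\to A\otimes U$.

If $\lambda(z)=\sum a\otimes m$, colinearity gives $\sum m_0\otimes am_1\in U\otimes C_Z$. Applying $m\otimes h\mapsto m_0\otimes hS^{-1}(m_1)$, we find $\sum m\otimes a\in U\otimes C_ZS^{-1}(C_U)$. Since $C_U\subseteq A$,
\[C_ZS^{-1}(C_U)\subseteq C_U\,D\,C_P\,S^{-1}(C_U)\subseteq\mathfrak l.\]
Hence $UD\subseteq\mathfrak lU=0$, contradicting \eqref{eq:tf}.

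\emph{Assume that $\GK(B)<\infty$}, and let $d=\GK(A)$. We use two facts from \cite[Proposition 5.1 and Lemma 5.3]{KL}. The cokernel of an injective endomorphism of a finitely generated module $X$ has dimension at most $\GK(X)-1$. For a bimodule which is finitely generated on the left, $\GK(M_A)\leq\GK({}_AM)$.

The coideal $V$ is spanned by the entries of $v\xi$, where $v$ or $v^T$ is multiplicative. So $A/\mathfrak l$ is a quotient of $A^n/A^nv$, by the map $y\mapsto y\xi$. As ${}_AM$ is a quotient of a finite direct sum of copies of $A/\mathfrak l$, we get $\GK(M_A)\leq\GK({}_AM)\leq d-1$.

On the other hand, let $m_1,\dots,m_s$ be a basis of $U$ with coefficient matrix $u$. If $Ua=0$, then $\sum_im_ia_1\otimes u_{ij}a_2=0$ for all $j$. Cancelling $u^T$ on the left in $A$ shows that $\{a\mid Ua=0\}$ is a right coideal, which is zero by \eqref{eq:tf}. Thus $A_A$ embeds in $M^s$ and $\GK(M_A)\geq d$, a contradiction.
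\end{proof}

\begin{theorem}\label{thm:main}
Let $B$ be a left Noetherian bialgebra satisfying {\rm(R)}. For instance, $B$ may be Noetherian, or left Noetherian of finite Gelfand--Kirillov dimension, or left Artinian.
\begin{enumerate}
\item We have $\int_l\pred{B}=\int_l(B\oslash B)^*$, and $\tau\mapsto\tau\circ\widehat{\eta_B}$ is an isomorphism from $\int_l\HB^*$ onto this space. In particular, $\dim\int_l\pred{B}\leq1$.
\item The map $\widehat{\eta_B}\colon B\oslash B\to\HB$ is surjective. It is bijective if $\int_l\pred{B}\neq0$ or $\GK(B)<\infty$.
\item There is a total integral in $\pred{B}$ if and only if $\HB$ is cosemisimple.
\end{enumerate}
\end{theorem}

\begin{proof}
By Corollary \ref{cor:bar}, we may replace $B$ by $\overline B$ and so assume that $B$ is right cancellative. We have seen that $\widehat{\eta_B}$ is then the surjection $B\oslash B\to A\oslash A$.

If $\int_l\HB^*=0$, all three spaces in (1) vanish, by Lemma \ref{lem:exists} and Proposition \ref{prop:AMS}(1). Otherwise $N=0$ by Lemma \ref{lem:Nzero}, so $\widehat{\eta_B}$ is bijective and Proposition \ref{prop:AMS}(3) applies. With Sullivan's theorem, this proves (1). Statement (2) follows from (1) and Lemma \ref{lem:Nzero}. Finally, $\tau\widehat{\eta_B}(1\oslash1)=\tau(1)$, so (3) follows from (1) and the dual Maschke theorem for $\HB$.
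\end{proof}

\begin{remark}
The polynomial bialgebra, the coordinate bialgebra of matrices and the quantum plane, which are treated one by one in \cite[\S4]{AMS}, are Noetherian of finite Gelfand--Kirillov dimension. So in each case the isomorphism $B\oslash B\cong\HB$ is an instance of Theorem \ref{thm:main}(2). The theorem applies equally to the bialgebras $\mathcal O_q(M_n)$ of quantum matrices and to all their quotient bialgebras.
\end{remark}

\section{Examples}\label{sec:examples}

The first example concerns Theorem \ref{thm:maschke}. The other two show how the conclusions of Theorem \ref{thm:main} fail when $B$ is not left Noetherian.

\subsection{A coseparable bialgebra with \texorpdfstring{$i_B$}{iB} not injective}

Consider the free algebra on the entries of two multiplicative $2\times2$ matrices $x$ and $z$. Let $B$ be its quotient by the monomials $x_{ik}z_{jl}$ such that exactly one of the pairs $(i,j)$ and $(k,l)$ equals $(1,1)$. These monomials span a coideal, so $B$ is a bialgebra.

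\begin{proposition}
The bialgebra $B$ is coseparable as a coalgebra in $\Mf_B$, but $i_B$ is not injective.
\end{proposition}

\begin{proof}
We have $x_{12}\neq0$, while $x_{12}\oslash1=\sum_lx_{12}z_{1l}\oslash z_{l1}=0$.

For a word $w=w_1\cdots w_n$ in the letters $x,z$ and for $I,J\in\{1,2\}^n$, set
\[u^w_{IJ}=(w_1)_{I_1J_1}\cdots(w_n)_{I_nJ_n}.\]
Define $r_w(I)\in\{1,2\}^n$ to have entry $2$ at the positions $s+1$ such that $w_sw_{s+1}=xz$ and $(I_s,I_{s+1})\neq(1,1)$, and entry $1$ elsewhere. Then $r_w\circ r_w=r_w$. The monomial $u^w_{IJ}$ is non-zero exactly when $r_w(I)=r_w(J)$, and the non-zero monomials form a basis of $B$. Hence there is a bilinear form $f$ on $B$ with
\[f(u^w_{IJ},u^{w'}_{KL})=\begin{cases}1&\text{if }w=w',\ I=L\text{ and }J=K=r_w(I),\\0&\text{otherwise.}\end{cases}\]

On such a pair, both sides of the balancing condition vanish unless $w=w'$ and $J=K$. In that case the left side is $u^w_{IL}$ if $J=r_w(L)$, the right side is $u^w_{IL}$ if $J=r_w(I)$, and each is zero otherwise. They agree because $u^w_{IL}=0$ unless $r_w(I)=r_w(L)$. So $f$ is balanced, and clearly $f(1,1)=1$.

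For a letter $y$ and $a,b\in\{1,2\}$, the sequence $r_{wy}(Ia)$ begins with $r_w(I)$. So there is exactly one $m$ with $Jm=r_{wy}(Ia)$ if $J=r_w(I)$, and none otherwise. Therefore
\[\sum_mf\big(u^w_{IJ}\,y_{am},\,u^{w'}_{KL}\,y_{mb}\big)=\delta_{ab}\,f(u^w_{IJ},u^{w'}_{KL}).\]
Since the elements $y_{ab}$ generate $B$, the form $f$ descends to $B\oslash B$. We conclude by Proposition \ref{prop:AMS}(2).
\end{proof}

\subsection{Right Noetherian bialgebras with many integrals}

Let $D$ be a non-zero finite-dimensional coalgebra. Let $B_D=\Bbbk1\oplus\bigoplus_{n\geq1}Dt^n$ be the direct sum of the coalgebra $\Bbbk$ and of copies of $D$, with multiplication
\[(xt^m)(yt^n)=\eps(y)\,xt^{m+n}\qquad(m,n\geq1).\]
This is a bialgebra, graded by the exponent of $t$. Fix $y_0\in D$ of counit $1$. Then $B_D$ is a finitely generated right module over the polynomial ring $\Bbbk[y_0t]$. So it is right Noetherian of Gelfand--Kirillov dimension one, and it satisfies (R).

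Since $Dt\cdot(yt-\eps(y)y_0t)=0$, every bialgebra map from $B_D$ to a Hopf algebra factors through $B_D\to\Bbbk[t]$, $yt^n\mapsto\eps(y)t^n$. Hence $\mathrm{H}(B_D)=\Bbbk[t,t^{-1}]$, which is cosemisimple.

\begin{proposition}
The map $i_{B_D}$ is injective, and $\int_l\pred{B_D}$ is isomorphic to the space of balanced forms $\beta$ on $D$ such that $\beta\circ\Delta\in\Bbbk\eps$. Total integrals correspond to the forms with $\beta\circ\Delta=\eps$. In particular:
\begin{enumerate}
\item for every $d\geq1$ there is $D$ such that $\dim\int_l\pred{B_D}=d$ and no integral is total;
\item if $D$ is the coalgebra of $n\times n$ matrices, then the total integrals correspond to the matrices of trace $1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $a,b$ be homogeneous of degrees $m,n$. Send $a\otimes b$ to $\eps(b)xt^{m-n}$ if $m>n$ and $a=xt^m$, to $\eps(a)\eps(b)1$ if $m=n$, and to $0$ if $m<n$. This descends to a left inverse of $i_{B_D}$. So the integrals are the balanced forms on $B_D$ which descend to $B_D\oslash B_D$.

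A balanced form on a direct sum of coalgebras vanishes on pairs from distinct summands. Thus a balanced form on $B_D$ consists of a scalar $\beta_0$ and of balanced forms $\beta_1,\beta_2,\dots$ on $D$. Testing the relations of $B_D\oslash B_D$ on the generators $yt$, we see that it descends if and only if $\beta_1\circ\Delta=\beta_0\eps$ and $\beta_{n+1}=\beta_n$ for $n\geq1$. This proves the general statement.

(1) Let $E$ have basis $g,h,p$, with $g,h$ group-like and $\Delta(p)=g\otimes p+p\otimes h$. Writing the balancing condition on the nine pairs of basis elements, we find that $\beta$ is balanced if and only if $\beta(h,p)=\beta(p,g)$ and $\beta$ vanishes on the other seven pairs. Such a form satisfies $\beta\circ\Delta=0$. Now take $D=E^{\oplus d}$.

(2) The balanced forms are $\beta(u_{ij},u_{kl})=\delta_{il}q_{jk}$ with $q\in M_n(\Bbbk)$, and for them $\beta\circ\Delta=\mathrm{tr}(q)\,\eps$.
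\end{proof}

\subsection{Comparing the two spaces of integrals}

Our last example is a monoid bialgebra. A separate study of this class is announced in \cite{AMS}.

\begin{proposition}
Let $B=\Bbbk M$ for the monoid $M=\langle a,c\mid a^2=a\rangle$. Then $\int_l\pred{B}=0$, whereas $\int_l(B\oslash B)^*$ is one-dimensional. Moreover, $\ker(i_B)$ is not a right ideal.
\end{proposition}

\begin{proof}
The coalgebra $B\oslash B$ has a basis of group-like elements, namely the classes of $M\times M$ under the equivalence relation generated by $(x,y)\sim(xb,yb)$. So $\int_l(B\oslash B)^*$ is spanned by the characteristic function $\delta$ of the class of $(1,1)$. We have
\[(ac,c)\sim(a,1)\sim(a,a)\sim(1,1).\]
If $\delta$ satisfied \eqref{eq:int}, it would follow that $ac\oslash1=c\oslash1$.

Let $|x|$ be the number of letters $c$ in $x$. The difference $|x|-|y|$ is constant on each class. When it equals $1$, the word $x$ is not empty, so its first letter is constant on the class as well. Hence $ac\oslash1\neq c\oslash1$, and $\int_l\pred{B}=0$ by Proposition \ref{prop:AMS}(1). The same computations show that $a-1\in\ker(i_B)$ and $(a-1)c\notin\ker(i_B)$.
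\end{proof}

Two questions remain open. We do not know whether condition (R) can be dropped from Theorem \ref{thm:main}. Nor do we know whether $\widehat{\eta_B}$ is injective for a Noetherian bialgebra which has infinite Gelfand--Kirillov dimension and no non-zero integral.

\begin{thebibliography}{99}

\bibitem{Agore} A.~L. Agore, \emph{Monomorphisms of coalgebras}, Colloq. Math. 120 (2010), 149--155.

\bibitem{AMS} A.~Ardizzoni, C.~Menini, P.~Saracco, \emph{Integrals for bialgebras}, arXiv:2509.14823 (2025).

\bibitem{AMSenv} A.~Ardizzoni, C.~Menini, P.~Saracco, \emph{On the Hopf envelope of finite-dimensional bialgebras}, J. Algebra 692 (2026), 653--705.

\bibitem{CDX} K.~F. Chao, X.~Dai, F.~Xu, \emph{Bijectivity of the antipode and Gorenstein properties of noetherian braided Hopf algebras}, arXiv:2612.12991 (2026).

\bibitem{DNC} S.~D\u{a}sc\u{a}lescu, C.~N\u{a}st\u{a}sescu, \c{S}.~Raianu, \emph{Hopf Algebras. An Introduction}, Marcel Dekker, 2001.

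\bibitem{Djokovic} D.~\v{Z}. Djokovi\'c, \emph{Epimorphisms of modules which must be isomorphisms}, Canad. Math. Bull. 16 (1973), 513--515.

\bibitem{Farinati} M.~Farinati, \emph{Universal quantum (semi)groups and Hopf envelopes}, arXiv:2008.09937 (2020).

\bibitem{KL} G.~R. Krause, T.~H. Lenagan, \emph{Growth of Algebras and Gelfand--Kirillov Dimension}, revised edition, Grad. Stud. Math. 22, Amer. Math. Soc., 2000.

\bibitem{Lam} T.~Y. Lam, \emph{Lectures on Modules and Rings}, Grad. Texts in Math. 189, Springer, 1999.

\bibitem{Larson} R.~G. Larson, \emph{Characters of Hopf algebras}, J. Algebra 17 (1971), 352--368.

\bibitem{LS} R.~G. Larson, M.~E. Sweedler, \emph{An associative orthogonal bilinear form for Hopf algebras}, Amer. J. Math. 91 (1969), 75--94.

\bibitem{Sciandra} A.~Sciandra, \emph{A noetherian Hopf algebra has bijective antipode}, arXiv:2610.15473 (2026).

\bibitem{Skryabin} S.~Skryabin, \emph{New results on the bijectivity of antipode of a Hopf algebra}, J. Algebra 306 (2006), 622--633.

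\bibitem{Sullivan} J.~B. Sullivan, \emph{The uniqueness of integrals for Hopf algebras and some existence theorems of integrals for commutative Hopf algebras}, J. Algebra 19 (1971), 426--440.

\bibitem{Sweedler} M.~E. Sweedler, \emph{Integrals for Hopf algebras}, Ann. of Math. (2) 89 (1969), 323--335.

\bibitem{Takeuchi} M.~Takeuchi, \emph{Free Hopf algebras generated by coalgebras}, J. Math. Soc. Japan 23 (1971), 561--582.

\end{thebibliography}

\end{document}
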